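\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\title[A maximal permutation group acting transitively]{A maximal permutation group acting transitively on flexible models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Pat}{\operatorname{Pat}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\begin{abstract}
Corson and Shelah used $\sigma$-centered Martin's Axiom to obtain a proper dense subgroup of $\Sym(\omega)$ which is transitive on the copies of every inductively flexible model. We prove this in ZFC, which settles two questions of Peter M. Neumann outright. The subgroup can be taken to be $F_\sigma$ and maximal, and to contain a conjugate of every analytic solution. We determine exactly the models on whose copies it is transitive. We also show that the existence of a free solution is independent of ZFC.
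\end{abstract}

\maketitle

\begin{section}{Introduction}

Let $\Omega=\omega$, and give $\Sym(\Omega)$ its usual Polish topology. All models in this paper are relational and have universe $\Omega$. We write $\overline{\M}$ for the set of \emph{copies} of a model $\M$, that is, of models on $\Omega$ isomorphic to $\M$. A subgroup of $\Sym(\Omega)$ is transitive on $\overline{\M}$ precisely when it contains an isomorphism between any two copies. For a finite set $F\subseteq\Omega$, let $\Aut(\M)_{(F)}$ be the pointwise stabilizer of $F$ in $\Aut(\M)$, and let $\acl(F)$ be the union of its finite orbits.

Corson and Shelah \cite{CS} call $\M$ \emph{inductively flexible} if some family $\mathcal F$ of finite restrictions of automorphisms contains $\emptyset$, is closed under inverses, and contains infinitely many extensions $f\cup\{(a,b)\}$ for each $f\in\mathcal F$ and $a\notin\dom(f)$. This is equivalent to having $\acl(F)=F$ for all finite $F$: in one direction consider a member of $\mathcal F$ with domain $F$, and in the other let $\mathcal F$ consist of all finite restrictions of automorphisms. Assuming MA($\sigma$-centered), they prove that a single proper dense subgroup of $\Sym(\Omega)$ is transitive on $\overline{\M}$ for every such $\M$ \cite[Theorem 1]{CS}. We shall remove the set-theoretic hypothesis and enlarge the class of models to the following one.

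\begin{definition}
A \emph{chain of length $k$} over a finite set $F$ is a sequence $B_1,\ldots,B_k$ of nonempty finite subsets of $\Omega\setminus\acl(F)$ such that
$$B_i\subseteq\acl(F\cup B_{i+1})\setminus B_{i+1}\qquad(1\le i<k).$$
The model $\M$ is \emph{boundedly flexible} if
\begin{enumerate}
\item $\acl(F)$ is finite for every finite $F$; and
\item the lengths of chains have a finite bound which does not depend on $F$.
\end{enumerate}
\end{definition}

An inductively flexible model is boundedly flexible, with bound $1$. The trees $\omega^{\le n}$, $n\geq 1$, are boundedly flexible without being inductively flexible. The tree $\omega^{<\omega}$, a perfect matching, and an infinite vector space over a finite field all fail (2).

Our groups are defined from the usual order on $\Omega$.

\begin{definition}
A partial injection $f$ on $\Omega$ \emph{contains} $\sigma\in\Sym(n)$ if there are $a_0<\cdots<a_{n-1}$ in $\dom(f)$ such that $f(a_i)<f(a_j)$ exactly when $\sigma(i)<\sigma(j)$. It is \emph{universal} if it contains every $\sigma\in\Sym(n)$ for every $n<\omega$. Let $\Lambda$ be the set of nonuniversal elements of $\Sym(\Omega)$, and let $\Sigma$ be the set of those elements which are unions of finitely many increasing partial maps.
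\end{definition}

A \emph{moiety} is an infinite subset of $\Omega$ with infinite complement.

\begin{theorem}\label{main} (ZFC) The sets $\Sigma\subseteq\Lambda$ are proper, dense, $F_\sigma$ subgroups of $\Sym(\Omega)$, and the following hold.
\begin{enumerate}[(i)]
\item If $\M$ is boundedly flexible then $\Sigma$, and hence $\Lambda$, is transitive on $\overline{\M}$.
\item If $\M$ is not boundedly flexible then $\Lambda$ is not transitive on $\overline{\M}$.
\item Every proper subgroup of $\Sym(\Omega)$ which contains $\Sigma$ lies in $\Lambda$. In particular $\Lambda$ is a maximal subgroup.
\item Every proper analytic subgroup of $\Sym(\Omega)$ which is transitive on moieties is conjugate to a subgroup of $\Lambda$.
\end{enumerate}
\end{theorem}

A moiety, viewed as a unary relation, is an inductively flexible model. So $\Lambda$ is, up to conjugacy, the largest analytic group satisfying the conclusion of \cite[Theorem 1]{CS}, and no such group is transitive on the copies of a model which is not boundedly flexible (Corollary \ref{exact}). Part (i) answers in ZFC two questions of Neumann \cite[9.41 c) and 9.42]{KhMaz}, for which \cite{CS} gave consistent answers (Corollary \ref{neumann}).

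The group built in \cite{CS} has two further properties: it is free, and it is \emph{cofinitary}, meaning that its nontrivial elements have only finitely many fixed points. Our second theorem shows that neither property can be secured in ZFC. It also shows that the word ``analytic'' cannot be deleted from (iv).

\begin{theorem}\label{second}
\begin{enumerate}[(i)]
\item Add $\aleph_2$ Cohen reals to a model of CH. In the extension, a subgroup of $\Sym(\Omega)$ which is transitive on $\overline{\M}$ for every inductively flexible $\M$ is neither cofinitary nor free.
\item Under MA(countable), some proper dense subgroup of $\Sym(\Omega)$ is transitive on the copies of each boundedly flexible model and also on the copies of the tree $\omega^{<\omega}$.
\end{enumerate}
\end{theorem}

The group $\Sigma$ is due to Stoller \cite{St}, who introduced it as a proper subgroup which is transitive on moieties. That $\Lambda$ is a group is a known consequence of the theorem of Marcus and Tardos \cite{MT}; actions by pattern-avoiding permutations are studied in \cite{BGTT}. To show that a group is all of $\Sym(\Omega)$ we follow Macpherson and Neumann \cite{MN} in looking for a moiety on which it induces every permutation, and we use a lemma and a bookkeeping device of Bergman and Shelah \cite{BS}.

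Sections \ref{increasing}, \ref{universal} and \ref{moieties} contain the lemmas. Theorem \ref{main} and its corollaries are deduced in Section \ref{mainproof}, and Theorem \ref{second} is proved in Section \ref{secondproof}. Maps are composed from right to left, and a natural number $N$ is identified with $\{0,\ldots,N-1\}$.

\end{section}

\begin{section}{Piecewise increasing isomorphisms}\label{increasing}

The operator $\acl$ is monotone and commutes with isomorphisms. If $B\subseteq\acl(F)$ is finite then $\acl(F\cup B)=\acl(F)$, because $\Aut(\M)_{(F\cup B)}$ has finite index in $\Aut(\M)_{(F)}$. Call a set $C$ \emph{closed} if it is finite and $\acl(C)=C$. An intersection of closed sets is closed, and $\acl(F)$ is closed whenever it is finite.

By a \emph{partial isomorphism} from $\M$ to a copy $\M'$ we mean a finite restriction of an isomorphism. If such a map $p$ has closed domain then its range is closed in $\M'$, and
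\begin{enumerate}
\item[$(\dagger)$] for each $a\notin\dom(p)$ there are infinitely many $b$ such that $p\cup\{(a,b)\}$ is a partial isomorphism; likewise for $p^{-1}$.
\end{enumerate}
A permutation which is the union of an increasing sequence of partial isomorphisms is an isomorphism.

We treat the inductively flexible case separately, as it is very short.

\begin{lemma}\label{two}
If $\M$ is inductively flexible and $\M'\in\overline{\M}$, then some isomorphism $\M\to\M'$ is a union of two increasing maps.
\end{lemma}

\begin{proof}
Every finite set is closed, so we may go back and forth using $(\dagger)$. At an even step, send the least point outside the current domain to a point larger than all those used so far. At an odd step, give the least point outside the current range a preimage larger than all points used so far. The pairs added at even steps increase in both coordinates, and so do the pairs added at odd steps.
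\end{proof}

In general we must take care to keep the domains closed.

\begin{definition}
A model is \emph{convex} if $\acl(F)$ is finite for all finite $F$, and there do not exist a closed set $C$ and distinct $a,b\notin C$ with $a\in\acl(C\cup\{b\})$ and $b\in\acl(C\cup\{a\})$.
\end{definition}

Such $a,b$ would give arbitrarily long chains $\{a\},\{b\},\{a\},\ldots$, so boundedly flexible models are convex. The condition is the anti-exchange axiom of convex geometries \cite{EJ}, and the next proof begins with the standard fact that a closed set in such a geometry is spanned by its extreme points.

\begin{lemma}\label{layers}
Suppose that $\M$ is convex and $C\subseteq E$ are closed. Then $E\setminus C$ has a partition $L_1,\ldots,L_r$, where $r\ge0$, such that
\begin{enumerate}[(i)]
\item $C\cup L_1\cup\cdots\cup L_{i-1}\cup L$ is closed whenever $1\le i\le r$ and $L\subseteq L_i$;
\item $L_1,\ldots,L_r$ is a chain over $C$; and
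\item every chain over $C$ whose last term lies in $E$ has length at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $|E\setminus C|$, the case $E=C$ being trivial. Let $K$ be the set of $b\in E\setminus C$ for which $E\setminus\{b\}$ is closed. We claim that $E=\acl(C\cup K)$.

Take a minimal $B\subseteq E\setminus C$ with $\acl(C\cup B)=E$, and let $b\in B$. By minimality $b\notin\acl(C\cup(B\setminus\{b\}))$, so there is a maximal closed set $D$ with $C\cup(B\setminus\{b\})\subseteq D\subseteq E\setminus\{b\}$. If $a\in E\setminus(D\cup\{b\})$, then $b\in\acl(D\cup\{a\})$ by maximality, while $a\in E=\acl(D\cup\{b\})$. This contradicts convexity. Hence $D=E\setminus\{b\}$ and $b\in K$, which proves the claim.

In particular $K\ne\emptyset$. Each set between $E\setminus K$ and $E$ is an intersection of closed sets, and so is closed. Apply the induction hypothesis to $C\subseteq E\setminus K$ to get $L_1,\ldots,L_{r-1}$, and put $L_r=K$. Then (i) and (ii) hold.

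For (iii), let $B_1,\ldots,B_k$ be a chain over $C$ with $B_k\subseteq E$; we may assume $k\ge2$. Each $b\in B_{k-1}$ lies in $\acl(C\cup B_k)\subseteq E$, and $C\cup B_k\subseteq E\setminus\{b\}$, so $b\in E\setminus K$. The induction hypothesis gives $k-1\le r-1$.
\end{proof}

\begin{lemma}\label{bounded}
If $\M$ is boundedly flexible and $\M'\in\overline{\M}$, then $\Sigma$ contains an isomorphism $\M\to\M'$.
\end{lemma}

\begin{proof}
Let $k$ bound the lengths of chains. We construct partial isomorphisms $p_0\subseteq p_1\subseteq\cdots$ with closed domains, and numbers $N_0<N_1<\cdots$. Let $p_0$ have domain $\acl(\emptyset)$. Given $p_n$, choose $N_n$ with $\dom(p_n)\cup\ran(p_n)\subseteq N_n$.

If $n$ is even, apply Lemma \ref{layers} to $C=\dom(p_n)$ and $E=\acl(N_n)$, obtaining $L_1,\ldots,L_r$ with $r\le k$. Run through $L_1$ in increasing order, then through $L_2$ in increasing order, and so on, giving each point a value larger than all previous values. This is possible by $(\dagger)$, since the domain remains closed throughout. Call the result $p_{n+1}$. If $n$ is odd, do the same to $p_n^{-1}$, working in $\M'$. The union $f$ of the $p_n$ is an isomorphism, and each $q_n=p_{n+1}\setminus p_n$ is a union of $k$ increasing maps.

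Let $n$ and $m\ge n+4$ be even. Every value of $q_m$ exceeds every value of $q_n$. Also
$$\dom(q_n)\subseteq N_{n+2}\subseteq\dom(p_{n+3})\subseteq\dom(p_m),$$
so every point of $\dom(q_m)$ exceeds every point of $\dom(q_n)$. By symmetry the same two conclusions hold for odd $n$ and $m\ge n+4$. So the union of the $q_n$ over any one residue class modulo $4$ is a union of $k$ increasing maps. Thus $f$ is a union of $4k+|p_0|$ increasing maps.
\end{proof}

\end{section}

\begin{section}{Universal permutations}\label{universal}

An \emph{$\omega$-order} is a linear order on $\Omega$ of type $\omega$. Containment and universality make equal sense for a partial injection $(\Omega,<_1)\to(\Omega,<_2)$ between two $\omega$-orders. Write $\Pat_n(f)$ for the set of $\sigma\in\Sym(n)$ contained in $f$. Directly from the definition,
$$\Pat_n(f^{-1})=\Pat_n(f)^{-1}\quad\text{and}\quad\Pat_n(gf)\subseteq\Pat_n(g)\Pat_n(f).$$
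Marcus and Tardos \cite{MT} proved that for each finite permutation $\sigma$ there is a constant $c$ such that, for all $n$, at most $c^n$ elements of $\Sym(n)$ fail to contain $\sigma$. As containment is transitive, this gives
\begin{enumerate}
\item[$(\dagger\dagger)$] if $f$ is nonuniversal, there is $c$ with $|\Pat_n(f)|\le c^n$ for all $n$.
\end{enumerate}

\begin{lemma}\label{union}
A partial injection which is a union of finitely many nonuniversal maps is nonuniversal. In particular, a universal map remains universal when finitely many pairs are deleted.
\end{lemma}

\begin{proof}
Suppose that $f=f_1\cup f_2$, where $f_1$ does not contain $\sigma\in\Sym(m)$ and $f_2$ does not contain $\tau\in\Sym(n)$. Define $\rho\in\Sym(mn)$ by $\rho(in+j)=\sigma(i)n+\tau(j)$ for $i<m$ and $j<n$. An occurrence of $\rho$ in $f$ would consist of $m$ successive occurrences of $\tau$. Each of these includes a pair from $f_1$, and one such pair from each gives an occurrence of $\sigma$ in $f_1$. So $f$ does not contain $\rho$. Now induct on the number of maps.
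\end{proof}

\begin{lemma}\label{groups}
The sets $\Sigma\subseteq\Lambda$ are proper, dense, $F_\sigma$ subgroups of $\Sym(\Omega)$.
\end{lemma}

\begin{proof}
Inverses and composites of increasing maps are increasing, so $\Sigma$ is a group. It is dense because it contains all permutations of finite support. The set $\Lambda$ is a group by $(\dagger\dagger)$ and the displayed formulas, since $n!$ outgrows every exponential. It is proper, since a permutation which copies all the finite permutations onto successive intervals is universal.

A union of $k$ increasing maps has no decreasing subsequence of length $k+1$. Conversely, if $f$ has no such subsequence, sort the points $a$ according to the length of the longest decreasing subsequence ending at $a$. This writes $f$ as a union of $k$ increasing maps. So $f\in\Sigma$ if and only if $f$ fails to contain some order-reversing finite permutation, and in particular $\Sigma\subseteq\Lambda$. Failing to contain a given $\sigma$ is a closed condition, so both groups are $F_\sigma$.
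\end{proof}

Call a family of finite subsets of $\Omega$, each equipped with a linear order $\prec$, \emph{ample} if every finite subset of $\Omega$ is disjoint from some member.

\begin{lemma}\label{ample}
Given countably many ample families of nonempty sets, there is an $\omega$-order which agrees with $\prec$ on infinitely many pairwise disjoint members of each family.
\end{lemma}

\begin{proof}
List $\Omega$ in stages, attending to each family infinitely often. At each stage append, in its order $\prec$, a member of the current family which avoids the points already listed. Then append the least unlisted point.
\end{proof}

\begin{lemma}\label{obstruction}
If $\M$ is not boundedly flexible, there are $\omega$-orders $<_1$ and $<_2$ such that every automorphism of $\M$ is universal as a map $(\Omega,<_1)\to(\Omega,<_2)$.
\end{lemma}

\begin{proof}
Put $H=\Aut(\M)$. For finite $F$, the subgroup $H_{(F)}$ has countable index in $H$. There are three cases.

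\smallskip
\emph{Case 1: $\acl(F)$ is infinite for some finite $F$.} Let $<_2$ be the usual order, let the $h_j$ represent the left cosets of $H_{(F)}$, and write $O(a)$ for the $H_{(F)}$-orbit of $a$. For each $j$ and each $\sigma\in\Sym(n)$, consider the family of ordered sets $a_0\prec\cdots\prec a_{n-1}$ in $\acl(F)$ such that $h_j(O(a_i))$ lies entirely below $h_j(O(a_{i'}))$ whenever $\sigma(i)<\sigma(i')$. It is ample, because there are infinitely many finite orbits. Obtain $<_1$ from Lemma \ref{ample}. If $h\in h_jH_{(F)}$ then $h(a)\in h_j(O(a))$ for all $a$, so $h$ contains every $\sigma$.

\smallskip
\emph{Case 2: $\acl(F)$ is always finite, but $\M$ is not convex.} Let $C,a,b$ witness the failure of convexity. Declare $x,y\in\Omega$ equivalent if $\acl(C\cup\{x\})=\acl(C\cup\{y\})$. The classes are finite and are permuted by $H_{(C)}$. Infinitely many of them have more than one element, since $a$ is equivalent to $b$ and has an infinite $H_{(C)}$-orbit. Let $<_1$ be an $\omega$-order in which every class is an interval.

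Let the $h_j$ represent the left cosets of $H_{(C)}$. For each $j$ and each $\sigma\in\Sym(n)$, form an ample family as follows. Choose distinct classes $K_0,\ldots,K_{n-1}$ and distinct points $u_i,v_i\in h_j(K_i)$, and order these $2n$ points by
$$u_0\prec\cdots\prec u_{n-1}\prec v_{\sigma^{-1}(0)}\prec\cdots\prec v_{\sigma^{-1}(n-1)}.$$
Obtain $<_2$ from Lemma \ref{ample}.

Let $h\in h_jH_{(C)}$ and $\sigma\in\Sym(n)$, and take a member of the corresponding family on which $<_2$ agrees with $\prec$. The sets $h^{-1}h_j(K_i)$ are distinct classes, so the map $w:h^{-1}(u_i)\mapsto h^{-1}(v_i)$ is increasing for $<_1$. As $hwh^{-1}$ contains $\sigma$, we get $\sigma\in\Pat_n(h)\Pat_n(h)^{-1}$. Hence $|\Pat_n(h)|^2\ge n!$ for all $n$, and $h$ is universal by $(\dagger\dagger)$.

\smallskip
\emph{Case 3: $\M$ is convex and has arbitrarily long chains.} Apply Lemma \ref{layers}(i) along an increasing sequence of closed sets which starts at $\acl(\emptyset)$ and exhausts $\Omega$. This gives an $\omega$-order $<_2$ in which every finite initial segment containing $\acl(\emptyset)$ is closed.

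Let $\sigma\in\Sym(n)$. A chain over $F$ is also a chain over $\acl(F)$, so there is a chain of length $n$ over some closed set $C$. By Lemma \ref{layers}(ii) and (iii) there is such a chain $L_0,\ldots,L_{n-1}$ whose terms are pairwise disjoint. Consider the family of sets $g(L_0\cup\cdots\cup L_{n-1})$, for $g\in H_{(C)}$, each ordered so that
$$g(L_{\sigma(0)})\prec g(L_{\sigma(1)})\prec\cdots\prec g(L_{\sigma(n-1)}).$$
Neumann's separation lemma \cite[Lemma 2.3]{Ne} states that a permutation group with no finite orbit can move any finite set off any other. Applied to $H_{(C)}$ acting on $\Omega\setminus C$, it shows that this family is ample. Obtain $<_1$ from Lemma \ref{ample}, using one such family for each $\sigma$.

Now fix $h\in H$ and $\sigma$. Of the infinitely many disjoint members of the family for $\sigma$ on which $<_1$ agrees with $\prec$, choose one, given by $g$ say, whose image under $h$ lies $<_2$-above $h(C)$. Let $m_i$ be the $<_2$-largest element of $hg(L_i)$. The initial segment ending at $m_{i+1}$ contains $hg(C)=h(C)\supseteq\acl(\emptyset)$, so it is closed. It also contains $hg(L_{i+1})$, and therefore contains $hg(L_i)$. Thus $m_0<_2\cdots<_2m_{n-1}$, and the points $h^{-1}(m_{\sigma(0)})<_1\cdots<_1h^{-1}(m_{\sigma(n-1)})$ show that $h$ contains $\sigma$.
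\end{proof}

\end{section}

\begin{section}{Groups which are transitive on moieties}\label{moieties}

A permutation of an infinite set $A\subseteq\Omega$ is \emph{local} if it preserves each block of some partition of $A$ into finite intervals of $A$. Every permutation of $A$ is a product of two local ones \cite[Lemma 9]{BS}.

\begin{lemma}\label{full}
Suppose that $G\le\Sym(\Omega)$ is transitive on moieties, and that for some moiety $A$ every local permutation of $A$ extends to an element of $G$. Then $G=\Sym(\Omega)$.
\end{lemma}

\begin{proof}
By the result just quoted every permutation of $A$ extends to an element of $G$, and by conjugation the same is true for every moiety. Partition $\Omega$ into moieties $A_0,A_1,A_2$ and let $f_1,f_2\in\Sym(A_0)$. For $i=1,2$ choose $g_i\in G$ which agrees with $f_i$ on $A_0$ and is the identity on $A_i$. Both $g_i$ preserve all three sets, so $[g_1,g_2]$ agrees with $[f_1,f_2]$ on $A_0$ and is the identity elsewhere. Every permutation of a countably infinite set is a commutator \cite{Ore}, and $A_0$ was an arbitrary moiety. So $G$ contains every permutation with infinitely many fixed points. A local permutation of $\Omega$ is a product of two of these, one acting on the even-numbered blocks and one on the odd-numbered blocks. Hence $G=\Sym(\Omega)$.
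\end{proof}

\begin{lemma}\label{maximal}
If $g\in\Sym(\Omega)$ is universal then $\langle\Sigma,g\rangle=\Sym(\Omega)$.
\end{lemma}

\begin{proof}
The increasing bijection between two moieties, together with the increasing bijection between their complements, is an element of $\Sigma$. In particular $\Sigma$ is transitive on moieties.

Let $f$ be a local permutation of a moiety $A$, with successive blocks $B_0,B_1,\ldots$. By Lemma \ref{union} we can recursively choose sets $Z_n$ with $|Z_n|=|B_n|$ so that $g\upharpoonright Z_n$ and $f\upharpoonright B_n$ contain the same element of $\Sym(|B_n|)$, and
$$\min(Z_{n+1}\cup g(Z_{n+1}))>1+\max(Z_n\cup g(Z_n)).$$
Then $Z=\bigcup_nZ_n$ and $g(Z)$ are moieties. If $u,v\in\Sigma$ extend the increasing bijections $A\to Z$ and $A\to g(Z)$, then $v^{-1}gu$ extends $f$. Apply Lemma \ref{full}.
\end{proof}

For an arbitrary analytic group we need substitutes for the maps $u$ and $v$, and these will come from Ramsey theory. For infinite $E\subseteq\Omega$, let $[E]$ be the Polish space of infinite subsets of $E$. For finite $s$, let $[s,E]$ consist of the sets $s\cup X$ where $X\in[E]$ lies entirely above $s$. We use two classical results.
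\begin{itemize}
\item (Jankov, von Neumann; see \cite[\S18.A]{Ke}.) An analytic subset of a product of two Polish spaces has a uniformizing function which is measurable for the $\sigma$-algebra generated by the analytic sets.
\item (Silver, Ellentuck; see \cite[\S\S19.D, 29.B]{Ke}.) If $\mathcal X\subseteq[\Omega]$ belongs to that $\sigma$-algebra, then for every finite $s$ and infinite $E$ there is $E'\in[E]$ such that $[s,E']$ is contained in $\mathcal X$ or disjoint from $\mathcal X$.
\end{itemize}

\begin{lemma}\label{analytic}
Suppose that $G$ is a proper analytic subgroup of $\Sym(\Omega)$ which is transitive on moieties. Then there is a moiety $Y$ such that $g\cap(Y\times Y)$ is nonuniversal for every $g\in G$.
\end{lemma}

\begin{proof}
\emph{Step 1: a continuous family in $G$.} Fix a moiety $A$. The set of pairs $(X,g)\in[A]\times G$ with $g(A)=X$ is analytic and projects onto $[A]$. Let $X\mapsto g_X$ be a uniformizing function as above, and let $\mathcal X_0,\mathcal X_1,\ldots$ list the sets $\{X\in[A]:g_X(a)=b\}$ for $a,b\in\Omega$.

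Recursively choose infinite sets $A\supseteq E_0\supseteq E_1\supseteq\cdots$, with least elements $d_0<d_1<\cdots$, so that for every $s\subseteq\{d_0,\ldots,d_{n-1}\}$ the set $[s,E_n]$ is contained in or disjoint from $\mathcal X_n$. Put $D=\{d_n:n<\omega\}$. For $X\in[D]$, membership in $\mathcal X_n$ depends only on $X\cap\{d_0,\ldots,d_{n-1}\}$. Thus
\begin{enumerate}
\item[$(*)_1$] for all $a,b$ there is $N$ such that, for $X\in[D]$, the truth of $g_X(a)=b$ depends only on $X\cap N$.
\end{enumerate}

\smallskip
\emph{Step 2: the set $Y$.} For finite $s\subseteq D$, let $P(s)$ be the set of $a\in A$ for which there are $b\in s$ and $N$ with $g_X(a)=b$ for all $X\in[s,D\setminus N]$. Each $b$ serves at most one $a$, so $P(s)$ is finite.

Let $B\subseteq A\setminus P(s)$ have finite size $r\ge1$. By $(*)_1$ there is $N$, larger than all elements of $s$, such that $g_X(B)\cap s=\emptyset$ for all $X\in[s,D\setminus N]$. Color each set $\{z_0<\cdots<z_{r-1}\}\subseteq D$ by the collection of those enumerations $b_0,\ldots,b_{r-1}$ of $B$ for which some $X\in[s,D]$ has $g_X(b_i)=z_i$ for all $i<r$. By Ramsey's theorem every infinite subset of $D$ has an infinite homogeneous subset $E$. The color on $E$ is a nonempty collection, because $X=s\cup(E\setminus N)$ satisfies $g_X(B)\subseteq X\setminus s\subseteq E$.

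There are countably many pairs $(s,B)$. Take a decreasing sequence of homogeneous sets, one for each pair, and an infinite $Y\subseteq D$ which is contained in each of them up to a finite set. Then $Y$ is a moiety. Using $(*)_1$ to replace each witness $X$ by a long initial segment $t$, we obtain the following.
\begin{enumerate}
\item[$(*)_2$] For every finite $s\subseteq D$ and nonempty finite $B\subseteq A\setminus P(s)$ there are an enumeration $b_0,\ldots,b_{r-1}$ of $B$ and a number $N$ with this property: for all $z_0<\cdots<z_{r-1}$ in $Y\setminus N$, the set $s$ has a proper finite end extension $t\subseteq D$ such that $g_X(b_i)=z_i$ for all $i<r$ and all $X\in[t,D]$.
\end{enumerate}

\smallskip
\emph{Step 3: the contradiction.} Suppose that $g\in G$ and $g\cap(Y\times Y)$ is universal. With bookkeeping like that of \cite[Lemma 10]{BS}, we construct points $a_0<a_1<\cdots$ of $A$ and finite families $\{\emptyset\}=\mathcal S_0\subseteq\mathcal S_1\subseteq\cdots$ of finite subsets of $D$ such that
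\begin{enumerate}
\item[$(*)_3$] if $m\le n$, if $s,s'\in\mathcal S_m$, and if $\pi$ is a permutation of $\{a_m,\ldots,a_n\}$, then $s,s'$ have proper end extensions $t,t'\in\mathcal S_{n+1}$ such that $g_{X'}^{-1}gg_X$ extends $\pi$ for all $X\in[t,D]$ and $X'\in[t',D]$.
\end{enumerate}

Given $\mathcal S_n$, choose $a_n\in A$ larger than the earlier points and outside $P(s)$ for all $s\in\mathcal S_n$. Consider one of the finitely many choices of $m,s,s',\pi$. The set $B=\{a_m,\ldots,a_n\}$ misses $P(s)\cup P(s')$. So $(*)_2$ provides enumerations $(b_i)_{i<r}$ and $(b_i')_{i<r}$ of $B$ for $s$ and $s'$ respectively, and a number $N$ which works for both. Define $\sigma\in\Sym(r)$ by $\pi(b_i)=b'_{\sigma(i)}$. By Lemma \ref{union} there are $z_0<\cdots<z_{r-1}$ and $z'_0<\cdots<z'_{r-1}$ in $Y\setminus N$ with $g(z_i)=z'_{\sigma(i)}$. Let $t,t'$ be given by $(*)_2$ for these two sequences. For $X\in[t,D]$ and $X'\in[t',D]$ we have
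$$g_{X'}^{-1}gg_X(b_i)=g_{X'}^{-1}(z'_{\sigma(i)})=b'_{\sigma(i)}=\pi(b_i).$$
Form $\mathcal S_{n+1}$ by adding all these sets $t,t'$ to $\mathcal S_n$. This completes the construction.

Let $f$ be a local permutation of the moiety $\{a_n:n<\omega\}$, with blocks $\{a_n:m_j\le n<m_{j+1}\}$ where $0=m_0<m_1<\cdots$. Start from $s_0=s_0'=\emptyset$ and apply $(*)_3$ to the restrictions of $f$ to the successive blocks. This gives $s_j,s_j'\in\mathcal S_{m_j}$, each properly end extending its predecessor. For $X=\bigcup_js_j$ and $X'=\bigcup_js_j'$, the element $g_{X'}^{-1}gg_X$ of $G$ extends $f$. Lemma \ref{full} now gives $G=\Sym(\Omega)$, contrary to hypothesis.
\end{proof}

\end{section}

\begin{section}{Proof of Theorem \ref{main} and applications}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{groups}. Part (i) is Lemma \ref{bounded}, and part (iii) follows from Lemma \ref{maximal}.

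For (ii), take $<_1$ and $<_2$ from Lemma \ref{obstruction}, and let $e_i:(\Omega,<_i)\to(\Omega,<)$ be the order isomorphisms. The isomorphisms from the copy $e_1\M$ to the copy $e_2\M$ are the maps $e_2he_1^{-1}$ with $h\in\Aut(\M)$, and all of these are universal.

For (iv), let $G$ be such a subgroup and take $Y=\{y_0<y_1<\cdots\}$ from Lemma \ref{analytic}. Choose $k\in G$ with $k(Y)=\Omega\setminus Y$, and define $e\in\Sym(\Omega)$ by $e(2n)=y_n$ and $e(2n+1)=k(y_n)$. For $g\in G$ and $i,j\in\{0,1\}$ we have
$$e^{-1}ge(2n+i)=2m+j\quad\Longleftrightarrow\quad k^{-j}gk^i(y_n)=y_m.$$
Split $e^{-1}ge$ into four maps according to the parities $i,j$ of the argument and the value. Each contains the same finite permutations as the corresponding map $k^{-j}gk^i\cap(Y\times Y)$, and so is nonuniversal. By Lemma \ref{union}, $e^{-1}Ge\le\Lambda$.
\end{proof}

\begin{corollary}\label{exact} (ZFC) For every model $\M$ the following are equivalent.
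\begin{enumerate}
\item $\M$ is boundedly flexible.
\item $\Sigma$ is transitive on $\overline{\M}$.
\item Some proper analytic subgroup of $\Sym(\Omega)$ is transitive both on $\overline{\M}$ and on moieties.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main}(i) shows that (1) implies (2), and if (2) holds then $\Sigma$ witnesses (3). A conjugate of a group which is transitive on $\overline{\M}$ is again transitive on $\overline{\M}$. So (3) implies (1) by parts (iv) and (ii).
\end{proof}

When $\Aut(\M)$ preserves a moiety, transitivity on $\overline{\M}$ already implies transitivity on moieties. For example, the nodes of even height form such a moiety in $\omega^{<\omega}$. So no proper analytic subgroup at all is transitive on the copies of this tree.

We turn to Neumann's questions. An $\aleph_0$-section is a partition of $\Omega$ into infinitely many infinite parts. Problems 9.42 and 9.41 c) of \cite{KhMaz} ask for a proper transitive subgroup of $\Sym(\Omega)$ which is transitive on the orders of type $\mathbb Q$ and on the $\aleph_0$-sections, respectively. An order of type $\mathbb Q$ is inductively flexible, as is an $\aleph_0$-section with a unary predicate for each part. Since a dense subgroup is transitive on $\Omega$, Lemmas \ref{two} and \ref{groups} give positive answers to both.

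\begin{corollary}\label{neumann} (ZFC) The proper dense subgroup $\Sigma$ is transitive on the orders on $\Omega$ of type $\mathbb Q$. It is also transitive on $\aleph_0$-sections, even when their parts are labelled by the natural numbers.
\end{corollary}

\end{section}

\begin{section}{Proof of Theorem \ref{second}}\label{secondproof}

The proof of (i) adapts the familiar argument that a suitable maximal almost disjoint family survives Cohen forcing \cite[Ch.~VIII, \S2]{Ku}.

\begin{proof}[Proof of Theorem \ref{second}(i)]
Let $V$ satisfy CH, and for $\alpha\le\omega_2$ let $V_\alpha$ be its extension by the first $\alpha$ Cohen reals. Work in $V_{\omega_2}$, and let $G$ be transitive on the copies of each inductively flexible model.

For every sequence $\overline B=(B_n)_{n<\omega}$ of infinite subsets of $\Omega$ there is $e_{\overline B}\in G$ with $e_{\overline B}(2n)\in B_n$ for all $n$. Indeed, there are partitions $(R_n)_{n\le\omega}$ and $(R'_n)_{n\le\omega}$ of $\Omega$ into infinite sets with $2n\in R_n$ and $R_n'\subseteq B_n$ for $n<\omega$, and some element of $G$ takes each $R_n$ to $R_n'$.

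Each $V_\alpha$ with $\alpha<\omega_2$ has $\aleph_1$ reals. If $\delta\le\omega_2$ has uncountable cofinality, each real of $V_\delta$ lies in some $V_\alpha$ with $\alpha<\delta$. So by closing off in $\omega_1$ steps we find $\delta<\omega_2$ such that $e_{\overline B}\in V_\delta$ whenever $\overline B\in V_\delta$.

Let $c\in\omega^\omega$ be Cohen over $V_\delta$, and choose $g\in G$ with $g(2n)>c(n)$ for all $n$. Then no function in $V_\delta$ eventually dominates $n\mapsto g(2n)$. The real $g$ lies in an extension of $V_\delta$ by a countable partial order. Take a name $\dot g$ for it, and a condition $p_0$ in the generic filter which forces that $\dot g$ is a permutation with this unboundedness property.

For $p$ extending $p_0$, let $B_{p,n}$ be the set of $m$ such that some extension of $p$ forces $\dot g(2n)=m$. For each $p$, infinitely many of the $B_{p,n}$ are infinite, since otherwise $p$ would force $\dot g(2n)\le\max B_{p,n}$ for all large $n$. In $V_\delta$ choose pairwise disjoint infinite sets $J_p$ such that $B_{p,n}$ is infinite for $n\in J_p$. Put $B_n=B_{p,n}$ for $n\in J_p$, and $B_n=\Omega$ for all other $n$. Then $e=e_{\overline B}$ lies in $G\cap V_\delta$. For every $n\in J_p$, some extension of $p$ forces $\dot g(2n)=e(2n)$. By genericity $g$ and $e$ agree at infinitely many points. As $g\notin V_\delta$, the element $t=e^{-1}g$ is nontrivial, and so $G$ is not cofinitary.

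The points moved by $t$ lie in a moiety $A$. Choose $k\in G$ with $k(A)=\Omega\setminus A$. Then $t$ and $ktk^{-1}$ have disjoint supports, so they generate a direct product of two nontrivial groups. Therefore $G$ is not free.
\end{proof}

In (ii) we keep the group proper by means of a path metric, in the spirit of \cite[\S3]{BS}.

\begin{proof}[Proof of Theorem \ref{second}(ii)]
In $\omega^{<\omega}$, the set $\acl(F)$ consists of the root and the initial segments of members of $F$, so this tree is convex. We find a proper dense subgroup which is transitive on the copies of every convex model.

For a finite set $T$ of partial injections, let $d_T$ be the path distance, possibly infinite, in the locally finite graph on $\Omega$ whose edges are the pairs $\{a,t(a)\}$ with $t\in T$. Call $\mathcal G\subseteq\Sym(\Omega)$ \emph{thin} if for every finite $T\subseteq\mathcal G$ and every $\ell<\omega$ there are infinitely many $n$ with $d_T(2n,2n+1)>\ell$. The group generated by a thin set omits the permutation which exchanges $2n$ and $2n+1$ for all $n$. The permutations of finite support form a countable dense thin set, and an increasing union of thin sets is thin.

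The isomorphisms between two copies of a convex model form a nonempty closed set $\mathcal I\subseteq\Sym(\Omega)$, and there are only $2^{\aleph_0}$ closed sets. So by transfinite recursion it suffices to show that if $\mathcal G$ is thin and $|\mathcal G|<2^{\aleph_0}$, then $\mathcal G\cup\{f\}$ is thin for some $f\in\mathcal I$. For finite $T\subseteq\mathcal G$ and $\ell,N<\omega$ put
$$U_{T,\ell,N}=\{f\in\mathcal I:d_{T\cup\{f\}}(2n,2n+1)>\ell\text{ for some }n>N\}.$$
This set is open in $\mathcal I$, since a ball of radius $\ell$ is determined by finitely many values of $f$ and $f^{-1}$. Under MA(countable), fewer than $2^{\aleph_0}$ dense open subsets of a nonempty Polish space have a common point. It therefore remains to show that $U_{T,\ell,N}$ is dense.

Let $p$ be a partial isomorphism, which we may assume has closed domain. Choose $n>N$ such that the $d_T$-ball of radius $\ell$ about $2n$ misses $\{2n+1\}\cup\dom(p)\cup\ran(p)$. Then $d_{T\cup\{p\}}(2n,2n+1)>\ell$. By Lemma \ref{layers}(i) and $(\dagger)$ we can extend $p$ to an isomorphism $f$ by going back and forth one pair at a time, with infinitely many choices for one coordinate of each new pair. Always choose that coordinate at distance greater than $\ell$ from both $2n$ and $2n+1$ in the current graph. A simple path of length at most $\ell$ from $2n$ to $2n+1$ through the new edge would contain an old path from the chosen point to one of its ends, and this is impossible. So the distance stays greater than $\ell$ at every step, and $f\in U_{T,\ell,N}$.
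\end{proof}

We have not classified the models $\M$ for which an arbitrary proper dense subgroup can be transitive on $\overline{\M}$. In particular, we do not know whether Theorem \ref{second}(ii) holds in ZFC, or whether transitivity on moieties can be replaced by density in Corollary \ref{exact}(3).

\end{section}

\end{document}
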